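\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\A{{\mathcal{A}}}
\def\ep{{\varepsilon}}

\title[A commutator proof of non elliptic Strichartz estimates]
{A commutator proof of Strichartz estimates for non elliptic Schr\"odinger equations on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Strichartz estimates of Mizutani and Tzvetkov for possibly degenerate metrics on compact manifolds, and we correct their statement. The dispersive estimate is obtained from a commutator identity and Gronwall's lemma, with no parametrix, stationary phase or wave packets. An explicit Lorentzian torus shows that the theorem, as originally stated, is false. We prove it with the original exponents, endpoint included, whenever the propagator is bounded on the Sobolev space appearing in the estimate. This holds in particular if the operator commutes with a Riemannian Laplacian.
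\end{abstract}

\maketitle

\section{Introduction}
\label{section_1}
The subject of this note is the equation
\begin{equation}
\label{equation}
(i\partial_t-P)u=0,\qquad P=-\rho^{-1}\partial_ja^{jk}\rho\,\partial_k,
\end{equation}
on a closed manifold $M$ of dimension $n$. The cometric $a^{jk}$ may be indefinite or degenerate, and has rank at least $m$ everywhere.

For Riemannian metrics, Burq, G\'erard and Tzvetkov \cite{BGT} established Strichartz estimates with a loss of $\frac1p$ derivatives (see also \cite{ST}). Salort \cite{Salort} treated degenerate metrics on $\R^n$, with a loss of $\frac1p+\ep$, assuming that the flow propagates Sobolev regularity. The main theorem of Mizutani and Tzvetkov \cite[Theorem 2.1]{MT} removes the $\ep$, improves the range of exponents, and asserts that
\begin{equation}
\label{strichartz}
\norm{e^{-itP}u_0}_{L^p([0,1];L^q(M))}\le C\norm{u_0}_{H^s(M)},\qquad s=\frac1p\Big(\frac{2n}m-1\Big),
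\end{equation}
for all $\frac m2$-admissible pairs $(p,q)$ and essentially self-adjoint $P$, in two cases:
\begin{itemize}
\item[(a)] $m\ge3$, with no further assumption;
\item[(b)] $m\ge2$, and $P$ commutes with the Laplacian of a Riemannian metric.
\end{itemize}

\emph{Assertion} (a) \emph{is false}, so it cannot be proved as stated. In Section \ref{section_4} we give, for all $3\le m\le n$, an operator for which \eqref{strichartz} fails with any finite loss of derivatives. The proof in \cite{MT} relies on the boundedness of $e^{-itP}$ on Sobolev spaces, and the lemma claiming this boundedness is incorrect. Taira \cite[Introduction]{Taira} has already remarked that such an energy estimate has to be assumed in \cite{MT}. We do not know of an earlier counterexample to \eqref{strichartz} itself.

We prove (b) in full. We prove (a) under the assumption that $e^{-itP}$ is bounded on the single space $H^s(M)$, and we extend this to $m=2$. Both results come from an a priori estimate that holds with no assumption on the dynamics (Theorem \ref{main}). The model example of \cite{MT} is a special case.

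\begin{theorem}[{\cite[Theorem 1.1]{MT}}]
\label{product}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed Riemannian manifolds, and let $M=M_1\times M_2$ have dimension $n\ge2$. If $p\ge2$, $q<\infty$ and $\frac2p+\frac nq=\frac n2$, then
$$
\norm{e^{it(\Delta_{g_1}-\Delta_{g_2})}u_0}_{L^p([0,1];L^q(M))}\le C\norm{u_0}_{H^{\frac1p}(M)}.
$$
\end{theorem}

The difficulty in all these results is a dispersive estimate at frequency $h^{-1}$ for times $O(h)$. In \cite{BGT,Salort,MT} it is proved by solving an eikonal equation and a hierarchy of transport equations, estimating the WKB remainder, and applying stationary phase. Koch and Tataru \cite[Section 4]{KoT} give another proof, for much more general symbols, through a wave packet representation of the propagator along the Hamilton flow.

We do not approximate the propagator $U(t)$ at all. The Fourier transform of the density $|U(t)f|^2$ is $\jap{Wf,f}$, where $W=U(t)^*e^{i\omega\cdot x}U(t)$. We show that the commutator of $W$ with a suitable linear function of $x/h$ equals $t|\omega|\,W$ times an invertible operator. Repeated use of this identity makes $\jap{Wf,f}$ decay in $t|\omega|$, and Fourier inversion gives the dispersive estimate. In the degenerate case one simply restricts $\omega$ to $m$ directions. The functional calculus on $M$, the symbolic calculus and the Hamilton flow of $P$ are not needed.

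Several ingredients come from elsewhere. The reduction to intervals of length $h$ is that of \cite{BGT,ST}. Decay of the density through commuting vector fields or phase mixing is known for the free flow \cite{Wong,You}, and commutator bounds are used for flows perturbed by a potential in \cite{Hadama}. Deducing decay from iterated commutators goes back to \cite{JMP}. The operator algebra below is that of Beals \cite{Beals} and Cordes \cite{Cordes}. Lemma \ref{transport} is a form of Egorov's theorem, and its proof by Gronwall's lemma resembles the propagation of commutator bounds in \cite{BPS}. Our contribution is to combine these ideas so that they replace the parametrix for a variable metric.

Section \ref{section_2} contains the precise statement, Section \ref{section_3} its proof, and Section \ref{section_4} the counterexample.

\section{Main result}
\label{section_2}
Fix a smooth positive density on $M$, which defines the spaces $L^q(M)$. Let $P$ have the form \eqref{equation} in local coordinates, with summation over repeated indices. The hypotheses of \cite{MT} are the following.
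\begin{itemize}
\item[(H1)] The function $\rho$ is smooth and positive, and $a^{jk}$ is a smooth real symmetric tensor.
\item[(H2)] The matrix $(a^{jk}(x))$ has rank at least $m$ at every point.
\item[(H3)] $P$ is essentially self-adjoint on $C^\infty(M)$.
\end{itemize}
In \cite{MT}, (H2) is expressed as a local lower bound on an $m\times m$ minor. For $m\ge2$, a pair $(p,q)$ is $\frac m2$-admissible when
$$
2\le p\le\infty,\qquad q<\infty,\qquad \frac2p+\frac mq=\frac m2 .
$$
The condition $q<\infty$ only excludes $(m,p,q)=(2,2,\infty)$, as in \cite{MT}. Throughout, $s=\frac1p(\frac{2n}m-1)$. The additional hypothesis is
\begin{itemize}
\item[(H4)] $\sup_{0\le t\le1}\norm{e^{-itP}}_{H^s(M)\to H^s(M)}<\infty$.
\end{itemize}

\begin{theorem}
\label{main}
Let $2\le m\le n$, assume \emph{(H1)} and \emph{(H2)}, and let $(p,q)$ be $\frac m2$-admissible.
\begin{itemize}
\item[(i)] There is $C>0$ such that every $u\in L^\infty([0,1];H^s(M))$ solving \eqref{equation} in the sense of distributions satisfies
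\begin{equation}
\label{apriori}
\norm{u}_{L^p([0,1];L^q(M))}\le C\norm{u}_{L^\infty([0,1];H^s(M))}.
\end{equation}
\item[(ii)] If \emph{(H3)} and \emph{(H4)} hold, then \eqref{strichartz} holds for all $u_0\in H^s(M)$.
\item[(iii)] If \emph{(H3)} holds and $P$ commutes with $\Delta_{g_0}$ for some smooth Riemannian metric $g_0$, then \emph{(H4)} holds, and hence so does \eqref{strichartz}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{product} is the case $m=n$, $g_0=g_1+g_2$ of (iii). There (H3) holds because the products of eigenfunctions of $\Delta_{g_1}$ and $\Delta_{g_2}$ form a basis of smooth eigenfunctions of $P$. Taking $P=-\Delta_{g_0}$ in (iii) recovers the estimate of \cite{BGT}.
\end{remark}

\begin{remark}
For $m\ge3$, the argument of \cite{MT} invokes the energy estimate at the regularity $\frac12(\frac{2n}m-1)$. By interpolation with $L^2$, that estimate implies (H4) for every admissible pair. Thus (ii) asks for no more than what is used there.
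\end{remark}

\section{Proof of Theorem \ref{main}}
\label{section_3}
We write $D=-i\partial_x$, and $\norm{\cdot}$ denotes the norm of $L^2(\R^n)$ or the operator norm on it. Constants never depend on $h\in(0,1]$, and $\sum_h$ is the sum over $h=2^{-j}$, $j\ge0$. Fix $\varphi\in C_0^\infty(\{\frac12<|\xi|<2\})$ with $\sum_h\varphi(h\xi)=1$ for $|\xi|\ge1$. Fix also an even $\psi\in C_0^\infty(\R^n;[0,1])$ equal to $1$ for $|\xi|\le2$.

We quote the weak type $(1,1)$ bound for the Hardy--Littlewood maximal function on $\R$ \cite[Chapter I]{Stein}, and two other standard results.

\begin{proposition}[Littlewood--Paley, {\cite[Chapter IV]{Stein}}]
\label{LP}
For $2\le q<\infty$,
$$
\norm{w}_{L^q(\R^n)}\le C\norm{w}+C\Big(\sum_h\norm{\varphi(hD)w}_{L^q(\R^n)}^2\Big)^{\frac12}.
$$
\end{proposition}

\begin{proposition}[Keel--Tao, {\cite[Theorem 1.2]{KeT}}]
\label{KT}
Let $A(t)$, $t\in\R$, be operators on $L^2(\R^n)$ with $\norm{A(t)}\le1$ and $\norm{A(t)A(t')^*}_{L^1\to L^\infty}\le C_0|t-t'|^{-\frac m2}$ for $t\ne t'$. If $(p,q)$ is $\frac m2$-admissible, then
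$$
\norm{A(t)f}_{L^p(\R;L^q)}\le C\,C_0^{\frac2{mp}}\norm f,
$$
with $C$ independent of $C_0$.
\end{proposition}

The dependence on $C_0$ follows from the case $C_0=1$ by rescaling time.

\medskip
We first study a model operator on $\R^n$. For $\zeta=(\zeta_1,\zeta_2)\in\R^n\times\R^n$ define the unitary operator
$$
E_\zeta f(x)=e^{i\zeta_1\cdot(x+h\zeta_2/2)}f(x+h\zeta_2),\qquad E_\zeta^*=E_{-\zeta}.
$$
For a Schwartz function $r(z)=\int e^{i\zeta\cdot z}\hat r(\zeta)\,d\zeta$ on $\R^{2n}$ put
$$
r^w=\int\hat r(\zeta)E_\zeta\,d\zeta,\qquad |r|_k=\int\jap\zeta^k|\hat r(\zeta)|\,d\zeta .
$$
This is the Weyl quantization. Clearly $\norm{r^w}\le|r|_0$, and $r^w$ is self-adjoint when $r$ is real. Let $a_0$ be a diagonal matrix with entries in $\{0,1,-1\}$ whose first $m$ diagonal entries are nonzero. For real $r$ set
$$
H_0=h^2a_0^{jk}D_jD_k,\qquad H=H_0+r^w,\qquad U(t)=e^{-itH/h}.
$$

\begin{proposition}
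\label{dispersive}
There is $\ep\in(0,1]$, depending only on $n$, such that $|r|_{m+3}\le\ep$ implies
$$
\norm{\psi(hD)U(t)\psi(hD)}_{L^1\to L^\infty}\le C|t|^{-\frac m2}h^{\frac m2-n},\qquad 0<|t|\le1 .
$$
\end{proposition}

To prove this we differentiate operators with respect to translations of phase space. For $z=(y,\eta)\in\R^{2n}$ and a bounded operator $B$, let
$$
T_zf(x)=e^{i\eta\cdot x/h}f(x-y),\qquad B^z=T_z^*BT_z .
$$
This is an action of $\R^{2n}$ by isometric $*$-automorphisms. Let $\A^k$ be the set of $B$ for which $z\mapsto B^z$ is $C^k$ in operator norm, and put
$$
\partial^\alpha B=\partial_z^\alpha B^z\big|_{z=0},\qquad \norm B_k=\sum_{|\alpha|\le k}\frac{\norm{\partial^\alpha B}}{\alpha!}.
$$
By Leibniz' rule, $\A^k$ is a unital Banach algebra, stable under adjoints. A direct computation gives $(E_\zeta)^z=e^{i\zeta\cdot z}E_\zeta$. Hence $E_\zeta$ and $r^w$ belong to every $\A^k$, with $\partial^\alpha(r^w)=(\partial^\alpha r)^w$ and $\norm{r^w}_k\le C|r|_k$.

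Up to a constant factor of modulus one, $E_\zeta$ equals $T_z$ with $z=(-h\zeta_2,h\zeta_1)$. The mean value inequality therefore gives
\begin{equation}
\label{meanvalue}
\norm{B-E_\zeta^*BE_\zeta}_k\le Ch|\zeta|\,\norm B_{k+1}.
\end{equation}
For $k=0$ the left side is $\norm{[E_\zeta,B]}$. Integrating against $|\hat r|$, we get
\begin{equation}
\label{commutator}
\norm{[r^w,B]}\le Ch|r|_1\norm B_1 .
\end{equation}

Next we factor out the free flow $U_0(t)=e^{-itH_0/h}$. On the Fourier side one checks that
\begin{equation}
\label{galilei}
U_0(t)^*E_\zeta U_0(t)=E_{(\zeta_1,\,\zeta_2+2ta_0\zeta_1)}.
\end{equation}
Thus $R(t):=U_0(t)^*r^wU_0(t)$ equals $r_t^w$, where $r_t(x,\xi)=r(x+2ta_0\xi,\xi)$, and $|r_t|_k\le C|r|_k$ for $|t|\le1$. The unitary operator $S(t)=U_0(t)^*U(t)$ solves
$$
\dot S=-\frac ihR(t)S,\qquad S(0)=1 .
$$
Since $R$ is continuous with values in the Banach algebra $\A^k$, Picard iteration shows that $S\in C^1([-1,1];\A^k)$ for every $k$. The norms $\norm{S(t)}_k$ may be large when $h$ is small, but conjugation by $S(t)$ is uniformly bounded.

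\begin{lemma}
\label{transport}
Let $|r|_{m+3}\le1$ and $k\le m+2$. If $B\in C^1([-1,1];\A^k)$ solves $\dot B+\frac ih[R,B]=F$, then for $t,t_0\in[-1,1]$,
$$
\norm{B(t)}_k\le C\norm{B(t_0)}_k+C|t-t_0|\sup_{[-1,1]}\norm{F}_k .
$$
In particular, for every $B_1\in\A^k$ and $|t|\le1$,
\begin{equation}
\label{egorov}
\norm{S(t)^*B_1S(t)}_k\le C\norm{B_1}_k .
\end{equation}
\end{lemma}

\begin{proof}
For $|\alpha|\le k$, Leibniz' rule gives
$$
\frac d{dt}\big(S^*(\partial^\alpha B)S\big)
=S^*\Big(\partial^\alpha F-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\frac ih\big[(\partial^\beta r_t)^w,\partial^{\alpha-\beta}B\big]\Big)S .
$$
By \eqref{commutator}, the sum has norm at most $C|r|_{k+1}\norm B_k$. Since $S$ is unitary, integrating in time and summing over $\alpha$ yields
$$
\norm{B(t)}_k\le\norm{B(t_0)}_k+C\Big|\int_{t_0}^t\big(\norm{F}_k+\norm{B}_k\big)\,d\tau\Big| ,
$$
and Gronwall's lemma applies. For \eqref{egorov}, take $B(\tau)=S(\tau)S(t)^*B_1S(t)S(\tau)^*$, which solves the equation with $F=0$, and compare $\tau=0$ with $\tau=t$.
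\end{proof}

The next lemma is the core of the proof.

\begin{lemma}
\label{density}
There is $\ep\in(0,1]$, depending only on $n$, such that the following holds when $|r|_{m+3}\le\ep$. For $|t|\le1$, $\omega\in\R^m\times\{0\}\subset\R^n$, $y\in\R^n$ and Schwartz $f$,
$$
\Big|\int e^{i\omega\cdot x}|U(t)f(x)|^2dx\Big|\le C\jap{t\omega}^{-m-1}\Big\|\Big\langle\frac{x-y}h\Big\rangle^{m+1}f\Big\|^2 .
$$
\end{lemma}

\begin{proof}
Put $\lambda=t|\omega|$. By unitarity we may assume $|\lambda|\ge1$. By \eqref{galilei}, the integral equals $\jap{Wf,f}$, where
$$
W=S(t)^*E_\zeta S(t),\qquad \zeta=(\omega,2ta_0\omega),\qquad|\zeta|\le3|\omega| .
$$
Let $\nu=a_0\omega/|\omega|$, which is a unit vector, and let $\partial_\nu B=\frac d{d\theta}B^{(0,\theta\nu)}|_{\theta=0}$. Then $\partial_\nu E_\zeta=2i\lambda E_\zeta$.

We compute $\partial_\nu W$. Set $K=-ih(\partial_\nu S)S^*$, so that $\partial_\nu S=\frac ihKS$ and $\partial_\nu S^*=-\frac ihS^*K$. Differentiating the equation for $S$, we find
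$$
\dot K+\frac ih[R,K]=-\partial_\nu R,\qquad K(0)=0 .
$$
Lemma \ref{transport} gives $\norm{K(t)}_{m+2}\le C\ep|t|$. By Leibniz' rule, at time $t$,
$$
\partial_\nu W=S^*\Big(2i\lambda E_\zeta+\frac ih[E_\zeta,K]\Big)S=i\lambda W(2+Q),
\qquad Q=\frac1{h\lambda}S^*(K-E_\zeta^*KE_\zeta)S .
$$
From \eqref{egorov} and \eqref{meanvalue},
$$
\norm Q_{m+1}\le C\frac{|\zeta|}{|\lambda|}\norm{K(t)}_{m+2}\le C\ep .
$$
Choose $\ep$ so that $\norm Q_{m+1}\le1$. The Neumann series then shows that $G=(2+Q)^{-1}$ lies in $\A^{m+1}$, with $\norm G_{m+1}\le1$.

Now let $\ell$ be multiplication by $\nu\cdot(x-y)/h$, and put $N_k(f)=\sum_{j\le k}\norm{\ell^jf}$. For $B\in\A^1$ we have $e^{-i\theta\ell}B=B^{(0,\theta\nu)}e^{-i\theta\ell}$. Differentiating at $\theta=0$, we see that $B$ preserves the domain of $\ell$, and that $\ell B=B\ell+i\partial_\nu B$ on it. This has two consequences. First, $N_k(Gf)\le CN_k(f)$ for $k\le m+1$. Second, $\lambda W=(W\ell-\ell W)G$ on the domain of $\ell$, so that
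$$
\lambda\jap{Wf,g}=\jap{W\ell Gf,g}-\jap{WGf,\ell g}.
$$
Starting from $\norm W=1$, induction on $k$ gives
$$
|\jap{Wf,g}|\le C|\lambda|^{-k}N_k(f)N_k(g),\qquad 0\le k\le m+1,
$$
for all $f,g$ in the domain of $\ell^k$. Take $k=m+1$ and $g=f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dispersive}]
The kernel of $\psi(hD)$ is $\kappa_y(x)=h^{-n}\kappa((x-y)/h)$, where $\kappa$ is a real even Schwartz function. Hence the kernel to be estimated is $\jap{U(t)\kappa_{y},\kappa_{\tilde y}}$, with $y,\tilde y\in\R^n$. Write $x=(x',x'')\in\R^m\times\R^{n-m}$ and
$$
\varrho(x')=\norm{U(t)\kappa_y(x',\cdot)}^2_{L^2(\R^{n-m})},
$$
where the norm is an absolute value if $m=n$. By Lemma \ref{density}, $|\hat\varrho(\omega)|\le Ch^{-n}\jap{t\omega}^{-m-1}$ on $\R^m$. Fourier inversion gives $\norm\varrho_{L^\infty}\le Ch^{-n}|t|^{-m}$. By the Cauchy--Schwarz inequality in $x''$,
\[
|\jap{U(t)\kappa_y,\kappa_{\tilde y}}|\le\norm\varrho_{L^\infty}^{\frac12}\norm{\kappa_{\tilde y}}_{L^1_{x'}L^2_{x''}}\le Ch^{-\frac n2}|t|^{-\frac m2}h^{-\frac{n-m}2}.\qedhere
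\]
\end{proof}

Apply Proposition \ref{KT} to $A(t)=\mathbf 1_{[0,1]}(t)\psi(hD)U(t)$ with $C_0=Ch^{\frac m2-n}$. Then $C_0^{2/(mp)}=Ch^{-s}$. Using the group law and rescaling time, we obtain the following.

\begin{corollary}
\label{short}
Let $|r|_{m+3}\le\ep$ and let $(p,q)$ be $\frac m2$-admissible. For every interval $I$ of length $h$ and every $t'\in\R$,
$$
\Big\|\psi(hD)U\Big(\frac{t-t'}h\Big)f\Big\|_{L^p_t(I;L^q)}\le Ch^{\frac1p-s}\norm f .
$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (i). The case $p=\infty$ is trivial, so let $p<\infty$. Normalize $\norm u_{L^\infty([0,1];H^s)}=1$.

\smallskip
\emph{Step 1: localization in space.}
By compactness it suffices to estimate $u$ near a given point of $M$. By (H2) and Sylvester's law of inertia, there are coordinates centered at this point in which $(a^{jk}(0))$ is a matrix $a_0$ as above. Take real $\chi,\tilde\chi\in C_0^\infty(\R^n)$ with $\chi=1$ near $0$ and $\tilde\chi=1$ near the support of $\chi$. For small $\delta>0$ put
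$$
b^{jk}(x)=\tilde\chi(x)\big(a^{jk}(\delta x)-a_0^{jk}\big),\qquad \psi_{jk}(\xi)=\xi_j\xi_k\psi(\xi),\qquad r(x,\xi)=b^{jk}(x)\psi_{jk}(\xi).
$$
As $\delta\to0$, $r$ tends to $0$ in $C_0^\infty(\R^{2n})$. Fix $\delta$ such that $|r|_{m+3}\le\ep$ and $T=\delta^{-2}$ is an integer. The function $w(t,x)=\chi(x)u(\delta^2t,\delta x)$ solves
$$
i\partial_tw=(a_0^{jk}+b^{jk})D_jD_kw+f\qquad\text{on }(0,T)\times\R^n ,
$$
where $f$ is obtained by applying to $u(\delta^2t,\delta x)$ a first order operator with $C_0^\infty$ coefficients. Thus $\norm{w(t)}_{H^s}+\norm{f(t)}_{H^{s-1}}\le C$ for almost every $t$. We must bound $\norm w_{L^p([0,T];L^q)}$.

\smallskip
\emph{Step 2: localization in frequency.}
Define
$$
w_h=\varphi(hD)w,\qquad F_h=(i\partial_t-h^{-2}H)w_h,\qquad c_h(t)=h^{-s}\big(\norm{w_h(t)}+h\norm{F_h(t)}\big).
$$
We claim that
\begin{equation}
\label{squaresum}
\sum_hc_h(t)^2\le C\qquad\text{for almost every }t\in[0,T].
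\end{equation}
Writing $b^{jk}(x)=\int e^{i\eta\cdot x}\hat b^{jk}(\eta)\,d\eta$, we have $r^w=\int\hat b^{jk}(\eta)e^{i\eta\cdot x}\psi_{jk}(hD+h\eta/2)\,d\eta$. Therefore
\begin{gather*}
F_h=\varphi(hD)f+\int\hat b^{jk}(\eta)e^{i\eta\cdot x}\mu^h_{jk}(D,\eta)w\,d\eta,\\
\mu_{jk}^h(\xi,\eta)=\varphi(h\xi+h\eta)\xi_j\xi_k-h^{-2}\psi_{jk}(h\xi+h\eta/2)\varphi(h\xi).
\end{gather*}
Since $\psi\varphi=\varphi$, the function $\mu_{jk}^h$ vanishes at $\eta=0$. Hence
$$
|\mu^h_{jk}(\xi,\eta)|\le h|\eta||\xi|^2\int_0^1|(\nabla\varphi)(h\xi+\theta h\eta)|\,d\theta+Ch^{-1}|\eta||\varphi(h\xi)| .
$$
For each $\sigma\in\R$ we have $\sum_hh^{-2\sigma}(|\varphi|^2+|\nabla\varphi|^2)(h\xi)\le C\jap\xi^{2\sigma}$. Using this with $\sigma=s-2$ and $\sigma=s$, together with Peetre's inequality, we get
$$
\sum_hh^{2-2s}|\mu_{jk}^h(\xi,\eta)|^2\le C\jap\eta^{2+|2s-4|}\jap\xi^{2s}.
$$
As $\hat b^{jk}$ decays rapidly, the inequality of Minkowski and Plancherel's theorem give $\sum_hc_h^2\le C(\norm w_{H^s}^2+\norm f_{H^{s-1}}^2)$. This proves \eqref{squaresum}.

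\smallskip
\emph{Step 3: intervals of length $h$.}
Let $I\subset[0,T]$ have length $h$, and let $t_0\in I$. The function $w_h=\psi(hD)w_h$ is Lipschitz in $t$ with values in $H^2$, so Duhamel's formula gives
$$
w_h(t)=\psi(hD)U\Big(\frac{t-t_0}h\Big)w_h(t_0)-i\int_{t_0}^t\psi(hD)U\Big(\frac{t-t'}h\Big)F_h(t')\,dt' .
$$
By Corollary \ref{short} and Minkowski's inequality,
$$
\norm{w_h}_{L^p(I;L^q)}\le Ch^{\frac1p-s}\Big(\norm{w_h(t_0)}+\int_I\norm{F_h(t')}\,dt'\Big).
$$
Averaging over $t_0\in I$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\label{average}
\Big(\frac1h\int_I\norm{w_h(t)}_{L^q}^p\,dt\Big)^{\frac2p}\le\frac Ch\int_Ic_h(t)^2\,dt .
\end{equation}

\smallskip
\emph{Step 4: summation.}
By Proposition \ref{LP}, it remains to bound $\sum_h\norm{w_h(t)}_{L^q}^2$ in $L^{p/2}([0,T])$. If $p=2$, sum \eqref{average} over the intervals $I=[jh,(j+1)h]\subset[0,T]$, then over $h$, and use \eqref{squaresum}.

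If $p>2$, let $\beta\in(1,\infty)$ be the exponent dual to $p/2$. Let $g\ge0$ be supported in $[0,T]$ with $\norm g_{L^\beta}=1$, and set
$$
g^*(t)=\sup_{J\ni t}\Big(\frac1{|J|}\int_Jg^\beta\Big)^{\frac1\beta},
$$
the supremum being taken over intervals. The weak type bound gives $|\{g^*>\lambda\}|\le C\lambda^{-\beta}$, and so $\int_0^Tg^*\le C$. By H\"older's inequality and \eqref{average},
$$
\int_I\norm{w_h}_{L^q}^2\,g\,dt\le C\Big(\frac1h\int_Ig^\beta\Big)^{\frac1\beta}\int_Ic_h^2\,dt\le C\int_Ic_h^2\,g^*\,dt .
$$
Summing over $I$ and $h$ as before, we get
$$
\int_0^T\sum_h\norm{w_h}_{L^q}^2\,g\,dt\le C\int_0^Tg^*\,dt\le C .
$$
By duality, this proves (i).

\smallskip
Part (ii) is (i) applied to $u=e^{-itP}u_0$.

For (iii), each eigenspace of $\Delta_{g_0}$ is a finite dimensional subspace of $C^\infty(M)$. It is invariant under $P$, and hence under $e^{-itP}$. Therefore $e^{-itP}$ commutes with $\Lambda=(1-\Delta_{g_0})^{s/2}$ on finite sums of eigenfunctions, which are dense in $H^s(M)$. Since $e^{-itP}$ is unitary and $\norm{\Lambda u_0}_{L^2(M)}$ is equivalent to $\norm{u_0}_{H^s(M)}$, (H4) follows.
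\end{proof}

\section{Failure of the estimate without (H4)}
\label{section_4}
We now show that (H4) cannot be deleted from Theorem \ref{main} (ii). Let $3\le m\le n$, and equip $\T^n=(\R/2\pi\Z)^n$ with Lebesgue measure. Consider the divergence free vector fields
$$
X=\partial_1,\qquad Y=\sin x_1\,\partial_2+\cos x_1\,\partial_3,\qquad V=\cos x_1\,\partial_2-\sin x_1\,\partial_3,
$$
and the operator
\begin{equation}
\label{example}
P=-XY-YX-V^2-\sum_{j=4}^m\partial_j^2 .
\end{equation}
When $m=n$, this is minus the Laplace--Beltrami operator of a Lorentzian metric.

\begin{proposition}
\label{counterexample}
The operator \eqref{example} satisfies \emph{(H1)}, \emph{(H2)} and \emph{(H3)}. However, for any $1\le p\le\infty$, $2<q\le\infty$ and $\sigma\in\R$, there is no constant $C$ such that
$$
\norm{e^{-itP}u_0}_{L^p([0,1];L^q(\T^n))}\le C\norm{u_0}_{H^\sigma(\T^n)}\qquad\text{for all }u_0\in C^\infty(\T^n).
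$$
\end{proposition}

\begin{proof}
The operator has the form \eqref{equation} with $\rho=1$. The matrix $(a^{jk})$ is block diagonal, with blocks
$$
\begin{pmatrix}
0&\sin x_1&\cos x_1\\
\sin x_1&\cos^2x_1&-\sin x_1\cos x_1\\
\cos x_1&-\sin x_1\cos x_1&\sin^2x_1
\end{pmatrix},\qquad \mathrm{Id}_{m-3},\qquad 0_{n-m}.
$$
The first block has determinant $-1$. So the leading $m\times m$ minor equals $-1$ everywhere, and (H1) and (H2) hold.

For $k=(k_2,\dots,k_n)\in\Z^{n-1}$, put $\beta(x_1)=k_2\sin x_1+k_3\cos x_1$. On functions of the form $e^{i(k_2x_2+\dots+k_nx_n)}f(x_1)$, the operator $P$ acts as the first order operator
$$
P_k=-i(2\beta\partial_1+\beta')+(\beta')^2+\sum_{j=4}^mk_j^2 .
$$
The equation $i\partial_tf=P_kf$ is a transport equation on the circle, solved by characteristics. Its smooth solutions satisfy
\begin{equation}
\label{continuity}
\partial_t|f|^2+\partial_1\big(2\beta|f|^2\big)=0 .
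\end{equation}
It thus defines a unitary group on $L^2(\T)$ that preserves $C^\infty(\T)$ and is differentiable there. A dense invariant subspace on which a unitary group is differentiable is a core for its generator \cite[Theorem VIII.10]{RS}. Hence each $P_k$ is essentially self-adjoint on $C^\infty(\T)$. Consequently $P$ is essentially self-adjoint on finite sums of smooth Fourier modes. As $P$ is symmetric on the larger space $C^\infty(\T^n)$, (H3) follows, and $e^{-itP}$ acts on each mode as $e^{-itP_k}$.

Now take $u_0=e^{iNx_2}$ with an integer $N\ge1$, so that $\norm{u_0}_{H^\sigma}\le CN^\sigma$. Then $e^{-itP}u_0=e^{iNx_2}f(t,x_1)$, where $f(0)=1$ and \eqref{continuity} holds with $\beta=N\sin x_1$. The measure $|f|^2dx_1$ is therefore transported by the flow $\dot x_1=2N\sin x_1$, along which
$$
\tan\frac{x_1(t)-\pi}2=e^{-2Nt}\tan\frac{x_1(0)-\pi}2 .
$$
The arc $|x_1-\pi|\le\frac\pi2$ initially carries mass $\pi$, and at time $t$ it is mapped to an arc of length at most $4e^{-2Nt}$. By H\"older's inequality,
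$$
\pi\le\big(4e^{-2Nt}\big)^{1-\frac2q}\norm{f(t)}_{L^q(\T)}^2 .
$$
Restricting to $t\in[\frac12,1]$, we find
$$
\norm{e^{-itP}u_0}_{L^p([0,1];L^q(\T^n))}\ge c\,e^{(\frac12-\frac1q)N}
$$
with $c>0$ independent of $N$. This grows faster than any power of $N$.
\end{proof}

\begin{remark}
By the Sobolev embedding, the same solutions show that $e^{-itP}$ is unbounded on $H^\sigma(\T^n)$ for all $\sigma>0$ and $t>0$. This contradicts \cite[Lemma 3.3]{MT}. The proof of that lemma considers
$$
B=[(1-\Delta_{g_0})^{\sigma/2},P](1-\Delta_{g_0})^{-\sigma/2}
$$
and takes its first order principal symbol to be real. The factor $1/i$ in front of the Poisson bracket is missing there, and the symbol is in fact purely imaginary. It is thus $B+B^*$ that has order zero, whereas the energy argument needs this for $B-B^*$.
\end{remark}

\end{document}
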